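\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[in]{fullpage}
\usepackage[colorlinks,final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem{definition}{Definition}

\def\calB{\mathcal{B}}
\def\calC{\mathcal{C}}
\def\calD{\mathcal{D}}
\def\calF{\mathcal{F}}
\def\calG{\mathcal{G}}
\def\calP{\mathcal{P}}
\def\calR{\mathcal{R}}
\def\calS{\mathcal{S}}
\def\calU{\mathcal{U}}
\def\calW{\mathcal{W}}
\def\kk{\Bbbk}
\def\XX{\mathbb{X}}
\def\act{\triangleright}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\PL}{\textsl{PreLie}}
\newcommand{\NAP}{\textsl{NAP}}
\newcommand{\uAss}{\textsl{uAss}}
\newcommand{\uCom}{\textsl{uCom}}

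\begin{document}

\title{Enriched pre-Lie operads, antipodes, and freeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A map of connected Hopf cooperads $\calB\to\calC$ makes the enriched pre-Lie operad $\PL_\calC$ a left and a right $\PL_\calB$-module. Dotsenko and Foissy gave sufficient conditions for these modules to be free; we obtain necessary and sufficient ones. If the bialgebra $\calB(1)$, respectively $\calC(1)$, has a left antipode (for instance, if it is the ground field), then the left, respectively right, module is free exactly when the map is injective. For left modules, this property characterises the existence of a left antipode. As an application, we show that subalgebras of free $\PL_\calC$-algebras are free whenever $\calC(1)$ has a left antipode and $\calC(2)\ne0$. This includes brace algebras.
\end{abstract}

\keywords{operad, Hopf cooperad, pre-Lie algebra, brace algebra, antipode, Poincar\'e--Birkhoff--Witt theorem, Nielsen--Schreier property}
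\subjclass[2020]{18M70 (Primary), 16T05, 17A50, 17D25 (Secondary)}

\maketitle

\section{Introduction}

The Hochschild cochains of an associative algebra carry a pre-Lie product \cite{Ger}, which is the first of an infinite family of operations known as braces \cite{GJ}. Both structures are governed by trees: the pre-Lie operad has a basis of labelled rooted trees \cite{CL}, and the brace operad has a basis of planar ones. Calaque and Willwacher \cite{CW} placed these two operads in one family. They attached to a Hopf cooperad $\calC$ an operad $\PL_\calC$ of rooted trees decorated by $\calC$, which acts on the deformation complexes built from $\calC$. The cooperads $\uCom^*$ and $\uAss^*$, dual to the operads of unital commutative and unital associative algebras, give back pre-Lie algebras and brace algebras.

A map $\phi\colon\calB\to\calC$ of connected Hopf cooperads makes $\PL_\calC$ a module over $\PL_\calB$ on each side. If the left module is free, then free $\PL_\calC$-algebras are free $\PL_\calB$-algebras, as in Foissy's theorem on free brace algebras \cite{Foi}. Freeness of the right module is equivalent to a functorial Poincar\'e--Birkhoff--Witt theorem for enveloping algebras \cite{DT}. Dotsenko and Foissy used the fact that $\calC$ determines a monoid $\calC^\bullet$ for the Cauchy product of species, and proved the following \cite[Th.~3]{DF}. The left module is free if $\calC^\bullet$ is a free left $\calB^\bullet$-module. The right module is free if $\calC^\bullet$ is a free right $\calB^\bullet$-module and, in addition, $\calB^\bullet$ is free commutative. Much more is now known about the classical pre-Lie operad \cite{Dot,DFC,DU}, but for general $\phi$ we know of no stronger result.

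In this paper, we show that the answer is usually decided in arity one. Our main result, Theorem~\ref{th:main}, asserts that \emph{the left module is free if and only if $\phi$ is injective}, provided that the bialgebra $\calB(1)$ has a left antipode, and that \emph{the right module is free if and only if $\phi$ is injective}, provided that $\calC(1)$ has one. No freeness or commutativity is required of the monoids. In particular, the problem is completely solved under the common convention $\calB(1)=\calC(1)=\kk$. When $\calB(1)$ is a Hopf algebra with bijective antipode and $\calB(2)\neq0$, we settle the right module for every $\calC$: it is free if and only if $\phi$ and the natural map $\calC(1)\to\calC(2)$ are both injective. The main theorem also has a part valid for all $\calB$ and $\calC$, which contains \cite[Th.~3]{DF}. Finally, the hypothesis on the left is optimal: if $\calB(1)$ has no left antipode, some embedding of $\calB$ gives a non-free module (Theorem~\ref{th:sharp}).

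The proof in \cite{DF} degenerates $\PL_\calC$ to an enriched version of Livernet's operad $\NAP$ \cite{Liv}. That degeneration can destroy freeness (Example~\ref{ex:group}), so we proceed differently. We reduce both questions to modules over an associative algebra $H_\calC(L)$ attached to a $\PL_\calC$-algebra $L$. For pre-Lie algebras this is the algebra of Guin and Oudom \cite{OG}, and for brace algebras it is the familiar bialgebra structure on the tensor coalgebra \cite{GJ,LR}. A product in $H_\calC(L)$ is a sum of terms of various lengths. The longest term is the product of $\calC^\bullet$, and corresponds to the degeneration of \cite{DF}. We mostly use the \emph{shortest} term. It is a diagonal action on a tensor power, and can be untwisted by an antipode.

Besides new Poincar\'e--Birkhoff--Witt theorems, this approach yields the Nielsen--Schreier property: if $\calC(1)$ has a left antipode and $\calC(2)\ne0$, all subalgebras of free $\PL_\calC$-algebras are free (Theorem~\ref{th:NS}). For pre-Lie algebras this is a theorem of Dotsenko and Umirbaev \cite{DU}. For brace algebras, the case of subalgebras with two generators is due to Li, Mo, and Zhao \cite{LMZ}.

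We work over a field $\kk$ of characteristic zero, and refer to \cite{AM,LV} for species and operads. Formulas are written without homological degrees; if these are present, one inserts the Koszul signs. A \emph{weighted object} is either a species, with arity as the weight and the Cauchy product as $\otimes$, or a vector space graded by non-negative integers. In both categories all short exact sequences split. Plain vector spaces are placed in weight zero, and an object is \emph{positive} if it vanishes in weight zero. The symbol $\XX$ stands for the species of singletons. For a species $\calS$ and a positive object $L$, we put
 \[
\calS\circ L=\bigoplus_{n\ge0}\bigl(L^{\otimes n}\otimes\calS(n)\bigr)_{S_n}.
 \]
We write $c(y_J)$ for the element given by $c\in\calS(J)$ and a family $y_J=(y_j)_{j\in J}$ in $L$, and call $|J|$ its \emph{length}. Free left and right modules over an operad $\calP$ are those of the form $\calP\circ\calW$ and $\calW\circ\calP$. Thus a free left module is a free $\calP$-algebra in species.

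\section{The enriched Guin--Oudom algebra and its algebraic properties}

All our trees are rooted, and a vertex may have no inputs. A \emph{connected Hopf cooperad} \cite[Def.~3]{DF} is a cooperad $\calC$ whose components are unital associative algebras, with $\calC(\varnothing)=\kk$, such that the counit $\epsilon\colon\calC(1)\to\kk$ and the decomposition maps
 \[
\Delta_\tau\colon\calC(I)\to\bigotimes_{v}\calC(\In_\tau(v))
 \]
are maps of unital algebras. Here $\tau$ is a tree with the set of leaves $I$, and $v$ runs over its vertices. Components of arity at least two are allowed to be zero. Coassociativity means that decomposing further at a vertex gives the decomposition along the refined tree.

For $I\subset J$, consider the tree whose root has inputs $J$, with a vertex without inputs attached to each element of $J\setminus I$. It defines an algebra map $\iota\colon\calC(I)\to\calC(J)$, and these maps are compatible with composition of inclusions. For $I=\{j\}$, we write $\iota_j\colon\calC(1)\to\calC(J)$. The Cauchy monoid $\calC^\bullet$ of \cite[Prop.~3]{DF} is the species $\calC$ with the product
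 \[
\calC(I)\otimes\calC(J)\to\calC(I\sqcup J),\qquad a\otimes c\mapsto\iota(a)\iota(c).
 \]

A decomposition $I=I_1\sqcup\cdots\sqcup I_n$ into possibly empty blocks defines a two-level tree, and hence a map
\begin{equation}\label{eq:blocks}
\calC(I)\to\calC(I_1)\otimes\cdots\otimes\calC(I_n)\otimes\calC(n),\qquad c\mapsto c^1\otimes\cdots\otimes c^n\otimes c^0 .
\end{equation}
We omit summation signs and write the factor of the root last. For $|I|=n=1$, this makes $\calC(1)$ a bialgebra, whose coproduct we denote by $c_{(1)}\otimes c_{(2)}$. Right coactions are denoted by $x\mapsto x_{(0)}\otimes x_{(1)}$.

\begin{definition}[\cite{GNT}]
A \emph{left antipode} of a bialgebra $K$ is a linear map $S\colon K\to K$ such that $S(c_{(1)})c_{(2)}=\epsilon(c)1$ for all $c\in K$.
\end{definition}

A Hopf algebra with bijective antipode has a left antipode for either order of the factors of its coproduct. Examples are the ground field, group algebras, and connected graded bialgebras.

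For a right $K$-comodule $N$ and a left $K$-module $M$, consider the map
 \[
\gamma_{N,M}\colon N\otimes M\to N\otimes M,\qquad x\otimes m\mapsto x_{(0)}\otimes x_{(1)}m .
 \]
The first implication below is a standard calculation with Hopf modules. The converse is needed only for Theorem~\ref{th:sharp}.

\begin{proposition}\label{prop:Galois}
If $K$ has a left antipode, all the maps $\gamma_{N,M}$ are injective. Conversely, if $\gamma_{K,M}$ is injective for all left modules $M$, then $K$ has a left antipode.
\end{proposition}

\begin{proof}
The map $x\otimes m\mapsto x_{(0)}\otimes S(x_{(1)})m$ is a left inverse of $\gamma_{N,M}$.

For the converse, let $D'\subset K$ be a finite-dimensional subcoalgebra. The map $\gamma_{D',K}$ is an injective endomorphism of the finitely generated free right $K$-module $D'\otimes K$, and $\gamma_{D',K}\otimes_KM=\gamma_{D',M}$ is injective for all $M$. Its cokernel is therefore flat and finitely presented, hence projective, so $\gamma_{D',K}$ has a $K$-linear retraction $r$. The map $S'(c)=(\epsilon\otimes\id)r(c\otimes1)$ satisfies $S'(c_{(1)})c_{(2)}=\epsilon(c)1$ on $D'$.

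Denote by $\star$ the convolution product and by $u$ its unit. By Zorn's lemma, there is a maximal pair consisting of a subcoalgebra $D$ and a map $S\colon D\to K$ with $S\star\id=u$ on $D$. Take $D'$ and $S'$ as above, extend $S$ and $S'$ linearly to $D+D'$ in any way, and put $z=S\star\id-u$. Since $z$ vanishes on $D$, the map $S-z\star S'$ agrees with $S$ there. Moreover,
 \[
(S-z\star S')\star\id=u+z\star(u-S'\star\id),
 \]
and the last term vanishes on both $D$ and $D'$. By maximality, $D'\subset D$. Every coalgebra is the sum of its finite-dimensional subcoalgebras, so $D=K$.
\end{proof}

\begin{proposition}\label{prop:iota}
Let $\calC$ be a connected Hopf cooperad. For $c\in\calC(1)$ and the map $\iota_1\colon\calC(1)\to\calC(2)$, we have
\begin{equation}\label{eq:kernel}
\iota_1(c)=0\quad\Longrightarrow\quad c_{(1)}\otimes\iota_1(c_{(2)})=0 .
\end{equation}
If $\calC(1)$ has a left antipode and $\calC(2)\ne0$, then all the maps $\iota\colon\calC(I)\to\calC(J)$ are injective.
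\end{proposition}

\begin{proof}
Let $c\in\calC(I)$, and let $c^1\otimes c^0\in\calC(I)\otimes\calC(1)$ be its decomposition along the single block $I$. Decompose $\iota(c)\in\calC(I\sqcup\{*\})$ along the blocks $I$ and $\{*\}$, and apply the counit to the second factor. By coassociativity, the result is $c^1\otimes\iota_1(c^0)$. For $|I|=1$, this proves \eqref{eq:kernel}. Since $c=c^1\epsilon(c^0)$, it also shows that all the maps $\iota$ are injective as soon as $\iota_1$ is.

If $\iota_1(c)=0$, then \eqref{eq:kernel} gives $\epsilon(c)1=\iota_1(S(c_{(1)}))\iota_1(c_{(2)})=0$ in the non-zero algebra $\calC(2)$. Thus $\epsilon$ vanishes on $\ker\iota_1$. By \eqref{eq:kernel} again, $c=c_{(1)}\epsilon(c_{(2)})=0$.
\end{proof}

We use the conventions of \cite[Def.~4]{DF} for the operad of Calaque and Willwacher.

\begin{definition}
The space $\PL_\calC(I)$ is the direct sum of the spaces $\bigotimes_{i\in I}\calC(\In_T(i))$ over all rooted trees $T$ with the set of vertices $I$. The composition $T\circ_iT'$ of decorated trees is a sum over all ways to replace the vertex $i$ by $T'$ and to attach the incoming edges of $i$ to vertices of $T'$. In each term, these edges are regarded as leaves added to $T'$, and the decoration of $i$ is decomposed along the resulting tree as $\bigotimes_ja^j$. A vertex $j$ of $T'$ decorated by $c_j$ receives the new decoration $a^j\iota(c_j)$. The other vertices keep their decorations.
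\end{definition}

In particular, composition at a vertex without incoming edges is just grafting. Let $L$ be a positive $\PL_\calC$-algebra. For $c\in\calC(J)$, consider the corolla with the root decorated by $c$ and the set of non-root vertices $J$. We denote by $c(y_J)\act x$ its value with $x\in L$ at the root and $y_j\in L$ at the vertex $j$.

\begin{definition}
The \emph{enriched Guin--Oudom algebra} $H_\calC(L)$ is the object $\calC\circ L$ with the product
\begin{equation}\label{eq:star}
a(z_I)*c(y_J)=\sum_{I=I_0\sqcup\bigsqcup_{j\in J}I_j}\bigl(a^0\iota(c)\bigr)\Bigl(z_{I_0},\bigl(a^j(z_{I_j})\act y_j\bigr)_{j\in J}\Bigr).
\end{equation}
Here the blocks may be empty, and the elements $a^j\in\calC(I_j)$ and $a^0\in\calC(I_0\sqcup J)$ are obtained by decomposing $a$ along the tree whose root has inputs $I_0\sqcup J$, with a vertex with inputs $I_j$ attached to each $j\in J$.
\end{definition}

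This construction is functorial in $L$ and in $\calC$. For $\calC=\uCom^*$, the second assertion of the next proposition is due to Chapoton and Livernet \cite[Th.~3.3]{CL}.

\begin{proposition}\label{prop:H}
Let $L$ be a positive $\PL_\calC$-algebra.
\begin{enumerate}
\item The algebra $H_\calC(L)$ is associative, with the unit $1\in\calC(\varnothing)$, and $\act$ makes $L$ a left module over it.
\item If $L=\PL_\calC\circ V$ is free, the action map $H_\calC(L)\otimes V\to L$ is bijective.
\item The algebra $L$ is free if and only if it is a free $H_\calC(L)$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
A decorated tree is determined by its root, the decoration of the root, and its branches, which proves (2). The rule for inserting a corolla into the root of another corolla reads $g\act(h\act x)=(g*h)\act x$, and clearly $1\act x=x$. By (2), this implies that $*$ is associative and unital when $L$ is free. Every algebra is a quotient of a free one, so (1) follows.

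One half of (3) is (2). For the other, let $W\subset L$ freely generate the module $L$, and consider the algebra map $f\colon F=\PL_\calC\circ W\to L$. Under the isomorphisms $F\cong H_\calC(F)\otimes W$ and $L\cong H_\calC(L)\otimes W$, we have $f=H_\calC(f)\otimes\id_W$. Since $W$ is positive, bijectivity of $f$ in weights at most $d$ implies its bijectivity in weights at most $d+1$.
\end{proof}

For $n\ge1$, the maps \eqref{eq:blocks} define a map
 \[
\delta_n\colon H_\calC(L)\to H_\calC(L)^{\otimes n}\otimes\calC(n),\qquad
c(y_I)\mapsto\sum_{I=I_1\sqcup\cdots\sqcup I_n}c^1(y_{I_1})\otimes\cdots\otimes c^n(y_{I_n})\otimes c^0,
 \]
with values in the $S_n$-invariants. We write $\delta_n(h)=h^1\otimes\cdots\otimes h^n\otimes h^0$. The map $\delta_1$ is a weight-preserving coaction of $\calC(1)$, for which we keep the notation $h_{(0)}\otimes h_{(1)}$. Applying the augmentation $H_\calC(L)\to\kk$ to a factor selects the terms where the corresponding block is empty. Therefore
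\begin{equation}\label{eq:onefactor}
\text{applying the augmentation to all $h^i$ with $i\ne0,j$ turns $\delta_n(h)$ into $h_{(0)}\otimes\iota_j(h_{(1)})$.}
\end{equation}

The lower bound on the length in the following statement generalises the ``right-sided'' condition of Loday and Ronco \cite{LR}, with the sides reversed.

\begin{proposition}\label{prop:extreme}
The maps $\delta_n$ are algebra homomorphisms. If $h$ has length $m$, all terms of $h*c(y_1,\ldots,y_n)$ have length between $n$ and $m+n$. The component of length $m+n$ is the product in the algebra $\calC^\bullet\circ L$. For $n\ge1$, the component of length $n$ is
\begin{equation}\label{eq:short}
(h^0c)(h^1\act y_1,\ldots,h^n\act y_n).
\end{equation}
\end{proposition}

\begin{proof}
A term of \eqref{eq:star} has length $|I_0|+|J|$, and the two extreme components correspond to $I_0=I$ and $I_0=\varnothing$. It remains to compare $\delta_n(a(z_I)*c(y_J))$ with $\delta_n(a(z_I))\delta_n(c(y_J))$. Both are sums over decompositions
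 \[
J=J^1\sqcup\cdots\sqcup J^n,\qquad I=I_0^1\sqcup\cdots\sqcup I_0^n\sqcup\bigsqcup_{j\in J}I_j .
 \]
Fix one of them. Consider the three-level tree with a root of arity $n$, middle vertices with inputs $I_0^k\sqcup J^k$, and top vertices with inputs $I_j$. Denote by $\alpha$, $\alpha^k$, and $a^j$ the respective factors of the decomposition of $a$ along this tree, and by $c^1\otimes\cdots\otimes c^n\otimes c^0$ the decomposition of $c$ along the blocks $J^k$. We claim that in both sums the corresponding term is
 \[
\Bigl(\bigotimes_{k=1}^n\bigl(\alpha^k\iota(c^k)\bigr)\bigl(z_{I_0^k},(a^j(z_{I_j})\act y_j)_{j\in J^k}\bigr)\Bigr)\otimes\alpha c^0 .
 \]
For the second sum, this is coassociativity applied to $a$. For the first, we have to decompose $a^0\iota(c)$ along the blocks $I_0^k\sqcup J^k$. Decomposition maps are multiplicative, and by coassociativity $a^0$ contributes $\alpha^1\otimes\cdots\otimes\alpha^n\otimes\alpha$, while $\iota(c)$ contributes $\iota(c^1)\otimes\cdots\otimes\iota(c^n)\otimes c^0$.
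\end{proof}

Let us recall some standard facts about a weighted algebra $A=\kk\oplus A_+$ with $A_+$ positive. For a left module $N$, any section of $N\to Q=N/A_+N$ defines a surjection $A\otimes Q\to N$. It is bijective in weights at most $d$ if and only if
 \[
\Tor_1^A(\kk,N)=\ker(A_+\otimes_AN\to N)
 \]
vanishes in those weights; we then call $N$ \emph{$d$-free}. A module is free if and only if it is $d$-free for all $d$. The property of being $d$-free depends only on the weights at most $d$, and is preserved by extensions, direct sums, and direct summands. For any object $V$, we have $\Tor_1^A(\kk,N\otimes V)=\Tor_1^A(\kk,N)\otimes V$. In particular, if $N$ is $d$-free and $V$ is positive, then $N\otimes V$ is $(d+1)$-free. The same facts hold for right modules.

We now establish two freeness theorems for the algebras $H_\calC(L)$. The first adapts the argument of Milnor and Moore \cite[Th.~4.4]{MM} for connected Hopf algebras; see \cite{AL} for the analogous theorem on Hopf monoids in species. In general, $H_\calC(L)$ does not come with a bialgebra structure, and $\delta_2$ replaces the coproduct.

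\begin{theorem}\label{th:Lagrange}
Let $\calB\subset\calC$ be connected Hopf cooperads, and suppose that $\iota_1\colon\calC(1)\to\calC(2)$ is injective. Let $L$ be a positive $\PL_\calC$-algebra, and let $L'\subset L$ be a weighted $\PL_\calB$-subalgebra.
\begin{enumerate}
\item If $\calB(1)$ has a left antipode, $H_\calC(L)$ is a free left $H_\calB(L')$-module.
\item If $\calB(1)$ is a Hopf algebra with bijective antipode, $H_\calC(L)$ is a free right $H_\calB(L')$-module.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $A=H_\calB(L')\subset H=H_\calC(L)$. Let $\pi\colon H\to Q=H/(A_+*H)$ be the projection, and let $s$ be a section of $\pi$. Since $\delta_1$ is multiplicative and $\delta_1(A_+)\subset A_+\otimes\calC(1)$, the coaction of $\calC(1)$ descends to $Q$. Consider the map
 \[
\theta=(\pi\otimes\id\otimes\id)\delta_2\colon H\to Q\otimes H\otimes\calC(2).
 \]
By \eqref{eq:onefactor}, for $a\in A$ and for $q\in Q$ of weight $p$, we have
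\begin{align*}
\delta_2(a)&\in1\otimes a_{(0)}\otimes\iota_2(a_{(1)})+A_+\otimes A\otimes\calC(2),\\
\theta(s(q))&\in q_{(0)}\otimes1\otimes\iota_1(q_{(1)})+Q_{<p}\otimes H\otimes\calC(2).
\end{align*}
As $\delta_2$ is multiplicative and $\pi$ kills $A_+*H$, it follows that
\begin{equation}\label{eq:MM}
\theta(a*s(q))\equiv q_{(0)}\otimes a_{(0)}\otimes\iota_2(a_{(1)})\iota_1(q_{(1)})\pmod{Q_{<p}\otimes H\otimes\calC(2)}.
\end{equation}
The right-hand side defines an injective map on $A\otimes Q_p$. Indeed, it is obtained by applying first the injective map $q\mapsto q_{(0)}\otimes\iota_1(q_{(1)})$, and then the map $\gamma_{A,\calC(2)}$ for the action of $\calB(1)$ on $\calC(2)$ through $\iota_2$. Given a non-zero element of $A\otimes Q$, take the largest $p$ for which it has a non-zero component in $A\otimes Q_p$. By \eqref{eq:MM}, its image in $H$ is non-zero. This proves (1).

For (2), use $Q=H/(H*A_+)$. The two factors from $\calC(2)$ in \eqref{eq:MM} are then multiplied in the opposite order, so $\gamma_{A,\calC(2)}$ is replaced by $a\otimes m\mapsto a_{(0)}\otimes m\,\iota_2(a_{(1)})$. This map has the left inverse $a\otimes m\mapsto a_{(0)}\otimes m\,\iota_2(S^{-1}(a_{(1)}))$, since $b_{(2)}S^{-1}(b_{(1)})=\epsilon(b)1$.
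\end{proof}

The second theorem imposes no condition on $\calC$. It rests on the following observation.

\begin{proposition}\label{prop:diagonal}
Suppose that $\calB(1)$ has a left antipode. Let $L$ be a positive $\PL_\calB$-algebra, and put $A=H_\calB(L)$. If the left module $A_+$ is $d$-free and $L$ is $(d+1)$-free, then for every $n\ge1$ and every left $\calB(n)$-module $M$, the module $L^{\otimes n}\otimes M$, on which $A$ acts through $\delta_n$, is $(d+1)$-free.
\end{proposition}

\begin{proof}
Assume first that $n=1$. Let us show that $A\otimes M$, with the action through $\delta_1$, is $d$-free. Put $E=A_+/A_+^2$, which is a $\calB(1)$-comodule, and choose a section $E\to A_+$. By assumption, $A\otimes E\to A_+$ is bijective in weights at most $d$. By induction on the weight, $A$ coincides in those weights with the tensor algebra on $E$. Hence the multiplication maps
\begin{equation}\label{eq:mult}
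E\otimes A_+^p/A_+^{p+1}\to A_+^{p+1}/A_+^{p+2}
\end{equation}
are bijective in weights at most $d$. Since $A_+=E*A$, the object $E\otimes(A\otimes M)$ maps onto $A_+\otimes_A(A\otimes M)$. It is thus enough to check that the action map $E\otimes A\otimes M\to A\otimes M$ is injective in weights at most $d$. This map sends $E\otimes A_+^p\otimes M$ to $A_+^{p+1}\otimes M$, and on the successive quotients it induces $\gamma_{E,M}$ followed by \eqref{eq:mult}. These filtrations are finite in each weight, so Proposition~\ref{prop:Galois} gives the injectivity.

Now choose a positive object $W$ and a module map $A\otimes W\to L$ that is bijective in weights at most $d+1$. In those weights, the module $L\otimes M$ coincides with $(A\otimes M)\otimes W$, which is $(d+1)$-free.

For arbitrary $n$, the tensors whose last $n-1$ factors from $L$ have total weight at least $p$ form a submodule. By \eqref{eq:onefactor}, the successive quotients of this filtration are $(L\otimes M)\otimes(L^{\otimes(n-1)})_p$, where $A$ acts on $L\otimes M$ only, and $\calB(1)$ acts on $M$ through $\iota_1$. They are $(d+1)$-free by the case $n=1$.
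\end{proof}

\begin{theorem}\label{th:left}
Let $\calB\subset\calC$ be connected Hopf cooperads, and suppose that $\calB(1)$ has a left antipode. Let $L=\PL_\calC\circ V$ with $V$ positive. Then $L$ and $H_\calB(L)_+$ are free left $H_\calB(L)$-modules.
\end{theorem}

\begin{proof}
Put $A=H_\calB(L)\subset H=H_\calC(L)$. We prove by induction that the left $A$-modules $A_+$ and $H/A$ are $d$-free. For $d=0$ there is nothing to prove. If both are $d$-free, then so is $H$, and therefore $L\cong H\otimes V$ is $(d+1)$-free.

By Proposition~\ref{prop:extreme}, the elements of length at least $n$ form a submodule of $A_+$, and likewise of $H/A$. These filtrations are finite in each weight. By \eqref{eq:short}, their successive quotients are
 \[
\bigl(L^{\otimes n}\otimes M\bigr)_{S_n},\qquad M=\calB(n)\quad\text{or}\quad M=\calC(n)/\calB(n),
 \]
with the action through $\delta_n$. Only $n\ge1$ occurs, because $\calB(0)=\calC(0)$. The group $S_n$ acts by module automorphisms, so these quotients are direct summands of the modules from Proposition~\ref{prop:diagonal}. Hence $A_+$ and $H/A$ are $(d+1)$-free, which completes the induction. Along the way, we saw that $L$ is $d$-free for all $d$.
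\end{proof}

For $\calB=\calC=\uCom^*$, the assertion about $H_\calB(L)_+$ amounts to the known fact that free pre-Lie algebras are free Lie algebras \cite{Cha}.

\section{The enriched pre-Lie operad and its module structures}

Fix a map $\phi\colon\calB\to\calC$ of connected Hopf cooperads. For a right $\PL_\calB$-module $N$, denote by $\overline N$ its quotient by the span of all elements $x\circ_ip$, where $x\in N$ and $p\in\PL_\calB$ has arity at least two. The Cauchy product of right modules is a right module, and the functor $N\mapsto\overline N$ is symmetric monoidal and preserves colimits. Consequently,
 \[
\calU=\overline{\PL_\calC}
 \]
is a $\PL_\calC$-algebra in species. Its arity one part $\XX=\overline{\PL_\calB}$ is a $\PL_\calB$-subalgebra on which all operations of arity at least two vanish. By \eqref{eq:star}, we have $H_\calB(\XX)=\calB^\bullet$, so there is an algebra map $\calB^\bullet\to H_\calC(\calU)$. We put
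 \[
Q=H_\calC(\calU)/\bigl(H_\calC(\calU)*\calB^\bullet_+\bigr).
 \]
The next result, valid for any $\phi$, converts both of our questions into questions about associative algebras.

\begin{proposition}\label{prop:criteria}\leavevmode
\begin{enumerate}
\item The left $\PL_\calB$-module $\PL_\calC$ is free if and only if $H_\calC(\PL_\calC)$ is a free left $H_\calB(\PL_\calC)$-module.
\item The action $\act$ induces an isomorphism $Q\otimes\XX\cong\calU$.
\item The right $\PL_\calB$-module $\PL_\calC$ is free if and only if $H_\calC(\calU)$ is a free right $\calB^\bullet$-module.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\calP=\PL_\calB$ and $\calR=\PL_\calC$, and omit $\phi$ from the notation. Proposition~\ref{prop:H}(2) gives isomorphisms of species
\begin{equation}\label{eq:root}
\calP\cong H_\calB(\calP)\otimes\XX,\qquad\calR\cong H_\calC(\calR)\otimes\XX .
\end{equation}
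The second one is an isomorphism of left $H_\calB(\calR)$-modules, so (1) follows from Proposition~\ref{prop:H}(3).

The elements $p=b\act y$ with $b\in H_\calB(\calP)_+$ and $y\in\XX$ span the part of $\calP$ of arity at least two. Inserting $p$ into $h\act x\in\calR$ gives $(h\circ_ip)\act x$ at a non-root vertex $i$, and $(h*b)\act y$ at the root. The elements $h\circ_ip$ and $h*b$ together span the kernel of the surjection $H_\calC(\calR)\to Q$. This proves (2).

For (3), say that a right $\calP$-module is free up to arity $d$ if it receives a map from a free module that is bijective in arities at most $d$. We need the following form of Nakayama's lemma: if $N'$ is free up to arity $d$, and $f\colon N\to N'$ is a module map for which $\overline f$ is bijective, then $f$ is bijective in arities at most $d$. Indeed, modulo the higher arities $f$ is surjective and therefore splits. Its kernel $Z$ then satisfies $\overline Z=0$, and so vanishes.

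Choose a section $Q\to H_\calC(\calR)$, and extend it to a module map $s\colon Q\circ\calP\to H_\calC(\calR)$. Consider the maps of right $\calP$-modules
\begin{align*}
\Psi&\colon(Q\circ\calP)\otimes H_\calB(\calP)\to H_\calC(\calR),& q\otimes b&\mapsto s(q)*b,\\
\Phi&\colon(Q\circ\calP)\otimes\calP\to\calR,& q\otimes p&\mapsto s(q)\act p .
\end{align*}
Under \eqref{eq:root}, we have $\Phi=\Psi\otimes\id_\XX$ as maps of species. Thus $\Phi$ is bijective in arities at most $d+1$ if and only if $\Psi$ is bijective in arities at most $d$. The source of $\Phi$ is the free module $(Q\otimes\XX)\circ\calP$, and $\overline\Phi$ is bijective by (2). The map $\overline\Psi\colon Q\otimes\calB^\bullet\to H_\calC(\calU)$ is bijective precisely when $H_\calC(\calU)$ is a free right $\calB^\bullet$-module.

If $\calR$ is free, then $\Phi$ is bijective by Nakayama's lemma, and hence so are $\Psi$ and $\overline\Psi$. Conversely, let $\overline\Psi$ be bijective, and assume that $\Phi$ is bijective in arities at most $d$, which is trivially true for $d=0$. Then $\calR$ is free up to arity $d$, and hence so is $H_\calC(\calR)=\calC\circ\calR$. By Nakayama's lemma, $\Psi$ is bijective in arities at most $d$, so $\Phi$ is bijective in arities at most $d+1$. By induction, $\calR$ is free.
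\end{proof}

We can now prove our main result.

\begin{theorem}\label{th:main}
Let $\phi\colon\calB\to\calC$ be a map of connected Hopf cooperads.
\begin{enumerate}
\item Suppose that $\calB(1)$ has a left antipode. Then $\PL_\calC$ is a free left $\PL_\calB$-module if and only if $\phi$ is injective.
\item Suppose that $\calC(1)$ has a left antipode. Then $\PL_\calC$ is a free right $\PL_\calB$-module if and only if $\phi$ is injective.
\item Suppose that $\calB(1)$ is a Hopf algebra with bijective antipode and that $\calB(2)\ne0$. Then $\PL_\calC$ is a free right $\PL_\calB$-module if and only if both $\phi$ and $\iota_1\colon\calC(1)\to\calC(2)$ are injective.
\item For arbitrary $\calB$ and $\calC$, the left module is free if $\calC^\bullet$ is a free left $\calB^\bullet$-module. The right module is free if, for each positive species $\calW$, the algebra $\calC^\bullet\circ(\XX\oplus\calW)$ is a free right module over $\calB^\bullet=\calB^\bullet\circ\XX$.
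\end{enumerate}
\end{theorem}

\begin{proof}
If $\PL_\calC$ is free on either side, its generators include the operadic unit, which spans arity one. Hence $\PL_\calB\to\PL_\calC$ is injective. Restricting to corollas, we see that $\phi$ is injective. In (1)--(3) we may therefore assume that $\calB\subset\calC$.

\textsl{Part 1.} Apply Theorem~\ref{th:left} with $V=\XX$, and then Proposition~\ref{prop:H}(3).

\textsl{Part 2.} Put $H=H_\calC(\calU)$, and choose a section $s\colon Q\to H$. By Proposition~\ref{prop:criteria}, we must show that
 \[
\mu\colon Q\otimes\calB^\bullet\to H,\qquad q\otimes b\mapsto s(q)*b,
 \]
is injective. As in Theorem~\ref{th:Lagrange}, the coaction of $\calC(1)$ descends to $Q$. Suppose that $\mu$ kills a non-zero element
 \[
\xi=(\xi_J)\in\bigoplus_{J\subset I}Q(I\setminus J)\otimes\calB(J),
 \]
and let $n$ be the least cardinality of a set $J$ with $\xi_J\ne0$. Projecting $\mu(\xi)$ to $Q$ shows that $n\ge1$. By Proposition~\ref{prop:extreme}, only the $\xi_J$ with $|J|=n$ contribute to the component of $\mu(\xi)$ of length $n$.

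The isomorphism $\calU\cong Q\otimes\XX$ identifies the part of $H(I)$ of length $n$ with
 \[
\bigoplus_{J\subset I,\ |J|=n}Q^{\otimes J}(I\setminus J)\otimes\calC(J),
 \]
where $J$ is the set of labels of the $n$ factors $\XX$. By \eqref{eq:short}, each $\xi_J$ contributes only to the summand with the same index $J$. Fix $J$ with $|J|=n$ and $\xi_J\neq0$, choose $j\in J$, and apply the augmentation $Q\to\kk$ to all factors of $Q^{\otimes J}$ except the one indexed by $j$. By \eqref{eq:onefactor} and \eqref{eq:short}, we find that $\xi_J$ is killed by the map
 \[
Q\otimes\calB(J)\to Q\otimes\calC(J),\qquad q\otimes b\mapsto q_{(0)}\otimes\iota_j(q_{(1)})\,b .
 \]
This is a restriction of $\gamma_{Q,\calC(J)}$, where $\calC(1)$ acts on $\calC(J)$ through $\iota_j$. It is injective by Proposition~\ref{prop:Galois}, a contradiction.

\textsl{Part 3.} If $\iota_1$ is injective, apply Theorem~\ref{th:Lagrange}(2) to $\XX\subset\calU$, and then Proposition~\ref{prop:criteria}.

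Conversely, suppose that the right module is free, so that $H_\calC(\calU)$ is a free right $\calB^\bullet$-module. Let $e=1(x_1,x_2)\in\calB^\bullet$ be the element given by the unit of the algebra $\calB(2)$. Right multiplication by $e$ acts on $\calB^\bullet$ by the maps $\iota$, which are injective by Proposition~\ref{prop:iota}. It is therefore injective on any free right module. Let $t\in\calC(1)$ satisfy $\iota_1(t)=0$, and consider $t(z)\in H_\calC(\calU)$ with $z\in\XX$. Formula \eqref{eq:star} for $t(z)*e$ has three terms. One involves $\iota(t)\in\calC(3)$, which is zero because this map factors through $\calC(2)$. The other two involve $t_{(1)}\otimes\iota_j(t_{(2)})$ for $j=1,2$, and vanish by \eqref{eq:kernel} and symmetry. Thus $t(z)*e=0$, and so $t=0$.

\textsl{Part 4.} Let $L'$ be a weighted $\PL_\calB$-subalgebra of a positive $\PL_\calC$-algebra $L$. By Proposition~\ref{prop:extreme}, the increasing filtration by length on $H_\calB(L')\to H_\calC(L)$ has the associated graded $\calB^\bullet\circ L'\to\calC^\bullet\circ L$. Suppose that the latter map makes its target a free module, on either side, and choose generators that are homogeneous with respect to length. Then the same elements freely generate $H_\calC(L)$ over $H_\calB(L')$, since a filtered map with bijective associated graded is bijective. It remains to apply Proposition~\ref{prop:criteria}. For the left module, take $L'=L=\PL_\calC$, and note that $-\circ L$ preserves Cauchy products, and hence free modules. For the right module, take $L'=\XX$ and $L=\calU=\XX\oplus\calW$, where $\calW$ is the part of $\calU$ of arity at least two.
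\end{proof}

\begin{remark}
Part (4) contains \cite[Th.~3]{DF}. Its first half is the left module statement of that theorem, and is included for completeness. As for the second half, suppose that $\calB^\bullet$ is free commutative on a species $\calG$. Then $\calB^\bullet\circ(\XX\oplus\calW)$ is free commutative on $\calG\circ(\XX\oplus\calW)$, which has $\calG$ as a direct summand, and so it is a free $\calB^\bullet$-module. If, moreover, $\calC^\bullet$ is a free right $\calB^\bullet$-module, then $\calC^\bullet\circ(\XX\oplus\calW)$ is free over $\calB^\bullet\circ(\XX\oplus\calW)$, and hence over $\calB^\bullet$.
\end{remark}

To see that the hypothesis in (1) cannot be weakened, we need a supply of embeddings.

\begin{example}\label{ex:Lambda}
Let $\rho\colon\calB(1)\to\Lambda$ be a map of unital algebras, where $\Lambda=0$ is allowed. Put $\calD(1)=\calB(1)\times\Lambda$, and $\calD(n)=\calB(n)$ for $n\ne1$. Let $\pi\colon\calD\to\calB$ be the projection, and let $\psi\colon\calB\to\calD$ be its section that equals $(\id,\rho)$ in arity one. For a tree $\tau$ with at least two vertices, put $\Delta^\calD_\tau=(\bigotimes_v\psi)\Delta_\tau\pi$; for a tree with one vertex, take the identity. Since $\pi\psi=\id$, these algebra maps are coassociative, and $\psi$ commutes with decompositions.

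We now adjoin a counit. Define $\calB_\Lambda$ by
 \[
\calB_\Lambda(1)=\calD(1)\times\kk=\calB(1)\times\Lambda\times\kk,\qquad\calB_\Lambda(n)=\calB(n)\quad(n\ne1),
 \]
with the projection to $\kk$ as the counit. The algebra $\bigotimes_v\calB_\Lambda(\In_\tau(v))$ is the product of the algebras $\bigotimes_{v\notin Z}\calD(\In_\tau(v))$ over all sets $Z$ of unary vertices of $\tau$. The $Z$-component of the new decomposition map is the projection to $\calD$ followed by $\Delta^\calD_{\tau_Z}$, where $\tau_Z$ is $\tau$ with the vertices from $Z$ erased; if no vertices remain, it is the counit. This is dual to adjoining a unit to a non-unital operad, and all components are maps of unital algebras, so $\calB_\Lambda$ is a connected Hopf cooperad. By the counit axiom for $\calB$, the map that equals $(\id,\rho,\epsilon)$ in arity one and the identity elsewhere is an embedding of Hopf cooperads $\calB\subset\calB_\Lambda$.
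\end{example}

\begin{theorem}\label{th:sharp}
For a connected Hopf cooperad $\calB$, the bialgebra $\calB(1)$ has a left antipode if and only if $\PL_\calC$ is a free left $\PL_\calB$-module for every connected Hopf cooperad $\calC\supset\calB$.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{th:main}(1). For the other, let $M$ be a left $\calB(1)$-module, and put $\Lambda=\End_\kk(M)$, $\calC=\calB_\Lambda$, $L=\PL_\calC$, and $A=H_\calB(L)$. By Proposition~\ref{prop:criteria}, the left $A$-module $H_\calC(L)$ is free. The unit is one of its generators, so $H_\calC(L)/A$ is free as well. This quotient is concentrated in length one, and by \eqref{eq:short} it is $L\otimes(\Lambda\oplus\kk)$ with the action through $\delta_1$. Hence its direct summand $L\otimes\Lambda$ is free.

The part $\XX\otimes\Lambda$ of lowest weight consists of generators of this module, and the part of $A$ of weight one is $\XX\otimes\calB(1)$. Freeness thus implies that the map
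 \[
b(z)\otimes y\otimes\lambda\mapsto\bigl(b_{(1)}(z)\act y\bigr)\otimes b_{(2)}\lambda,\qquad b\in\calB(1),\quad z,y\in\XX,\quad\lambda\in\Lambda,
 \]
is injective. This map factors through $\gamma_{\calB(1),\Lambda}$, which is therefore injective. Since $M$ embeds in the left module $\Lambda$, the map $\gamma_{\calB(1),M}$ is injective too, and Proposition~\ref{prop:Galois} applies.
\end{proof}

\section{Applications and further directions}

\subsection{The unit map}

Two sufficient conditions for freeness over the classical pre-Lie operad are given in \cite[Prop.~6]{DF}. They require a map of Hopf cooperads from $\calC$ to $\uCom^*$ or to $\uAss^*$. We can now give the full answer.

\begin{corollary}
Let $\calC$ be any connected Hopf cooperad. The operad $\PL_\calC$ is a free left $\PL$-module if and only if $\calC(2)\ne0$. It is a free right $\PL$-module if and only if $\iota_1\colon\calC(1)\to\calC(2)$ is injective.
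\end{corollary}

\begin{proof}
The unit map $\uCom^*\to\calC$ is injective if and only if all the algebras $\calC(n)$ are non-zero. There are unital algebra maps $\calC(1)\to\kk$ and $\calC(n)\to\calC(2)^{\otimes(n-1)}$ for $n\ge2$, so this happens exactly when $\calC(2)\ne0$. The latter holds if $\iota_1$ is injective. Now apply parts (1) and (3) of Theorem~\ref{th:main}.
\end{proof}

The two conditions are different. For $\calB=\uCom^*$ and $\Lambda=0$, Example~\ref{ex:Lambda} produces a Hopf cooperad with $\calC(1)=\kk\times\kk$ and $\calC(2)=\kk$. The corresponding operad is free over $\PL$ on the left but not on the right.

\subsection{Poincar\'e--Birkhoff--Witt theorems}

\begin{corollary}\label{cor:PBW}
Suppose that $\calB(1)$ and $\calC(1)$ have left antipodes, for example that both equal $\kk$. Then injectivity of $\phi$, freeness of the left module, and freeness of the right module are equivalent. When they hold, free $\PL_\calC$-algebras are free $\PL_\calB$-algebras, and the enveloping $\PL_\calC$-algebra of a $\PL_\calB$-algebra $L$ is naturally isomorphic, as a vector space, to $\calU\circ L$. The species $\calU$ satisfies
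 \[
\calU\otimes\calB\cong\XX\otimes(\calC\circ\calU).
 \]
\end{corollary}

\begin{proof}
The equivalence follows from Theorem~\ref{th:main}. If $\PL_\calC\cong\PL_\calB\circ\calW$, the free algebra on $V$ is the free $\PL_\calB$-algebra on $\calW\circ V$. If $\PL_\calC\cong\calU\circ\PL_\calB$, then, as in \cite[Th.~3.1]{DT}, the enveloping algebra is $\PL_\calC\circ_{\PL_\calB}L\cong\calU\circ L$. Finally, $\calU\cong Q\otimes\XX$ and $\calC\circ\calU\cong Q\otimes\calB$ by Proposition~\ref{prop:criteria}.
\end{proof}

Here are two families to which this corollary applies, and for which the hypotheses of \cite{DF} fail.

\begin{example}
Let $\calF_r(I)$ be the free associative algebra on the symbols $e^\alpha_{ij}$, where $i\ne j$ belong to $I$ and $1\le\alpha\le r$. For a tree $\tau$, the paths from the leaves $i$ and $j$ to the root merge at some vertex, arriving through its inputs $a$ and $b$. Let $\Delta_\tau$ send $e^\alpha_{ij}$ to $e^\alpha_{ab}$ in the factor of that vertex. This defines a connected Hopf cooperad with $\calF_r(1)=\kk$. For $r\ge1$, the monoid $\calF_r^\bullet$ is not commutative, since $e^1_{12}e^1_{34}\ne e^1_{34}e^1_{12}$. Nevertheless, each inclusion $\calF_r\subset\calF_s$ gives a free right module.
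\end{example}

\begin{example}\label{ex:group}
Let $G$ be a non-trivial group. Let $\calB\subset\calC$ be the connected Hopf cooperads that vanish in arities at least two, with $\calB(1)=\kk$ and $\calC(1)=\kk G$. Then $\PL_\calB$ is the associative operad, and $\PL_\calC$ is free over it on both sides. However, $\calC^\bullet$ is not a free $\calB^\bullet$-module on either side, because it has generators of arity one and vanishes in arity two. Likewise, the operad $\NAP_{\calC^\bullet}$ of \cite{DF} is not free over $\NAP_{\calB^\bullet}$ on either side: it has binary module generators, and inserting a binary operation into the root of another one gives zero.
\end{example}

\subsection{Subalgebras of free algebras}

Umirbaev \cite{Umi} related the Nielsen--Schreier property to two properties of universal multiplicative enveloping algebras: their freeness as algebras, and their freeness as modules over the enveloping algebras of subalgebras. Theorems~\ref{th:Lagrange} and~\ref{th:left} allow us to follow the same plan with $H_\calC(L)$ in place of the multiplicative envelope.

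\begin{theorem}\label{th:NS}
Let $\calC$ be a connected Hopf cooperad such that $\calC(1)$ has a left antipode and $\calC(2)\ne0$. Then every subalgebra of a free $\PL_\calC$-algebra is free. In particular, every subalgebra of a free brace algebra is free.
\end{theorem}

\begin{proof}
Let $L$ be the free algebra on a vector space $V$ placed in weight one. Assume first that the subalgebra $L'\subset L$ is weighted, and put $A=H_\calC(L')$ and $H=H_\calC(L)$. By Proposition~\ref{prop:iota} and Theorem~\ref{th:Lagrange}, $H$ is a free left $A$-module. By Theorem~\ref{th:left}, $H_+$ and $L$ are free left $H$-modules, and hence free left $A$-modules.

Thus $0\to H_+\to H\to\kk\to0$ is a free resolution over $A$, and $\Tor_1^A(A_+,\kk)=\Tor_2^A(\kk,\kk)=0$. It follows that $A_+$ is a free right $A$-module, so that $\Tor_2^A(\kk,-)=0$. The exact sequence
 \[
\Tor_2^A(\kk,L/L')\to\Tor_1^A(\kk,L')\to\Tor_1^A(\kk,L)
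 \]
now shows that $L'$ is a free $A$-module. By Proposition~\ref{prop:H}(3), it is a free algebra.

For an arbitrary subalgebra $L'$, use the increasing filtration by weight. The associated graded of $L'$ is a weighted subalgebra of $L$, and so is free on some weighted space $W$. Lifting $W$ to $L'$ gives a filtered algebra map $\PL_\calC\circ W\to L'$. Its associated graded is bijective, so it is an isomorphism.
\end{proof}

The condition $\calC(2)\ne0$ cannot be dropped, as the associative operad shows. The theorem contradicts a remark in \cite[Sec.~4]{LMZ}, according to which brace algebras do not have the Nielsen--Schreier property. That remark is deduced from an earlier claim that pre-Lie algebras do not have it, a claim that has since been disproved in \cite{DU}. The proof above does not rely on either paper.

\subsection{Bialgebras without antipodes}

Outside the cases covered by parts (1)--(3) of Theorem~\ref{th:main}, our only necessary and sufficient conditions are those of Proposition~\ref{prop:criteria}, and they are not expressed in terms of $\phi$ alone. Theorem~\ref{th:sharp} shows that injectivity of $\phi$ no longer suffices there. An explicit answer remains to be found, already for the Hopf cooperads of functions on operads in finite sets whose unary operations do not form a group.

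\end{document}
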